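# Computability logic is not axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the valid sentences of Japaridze's computability logic form a Π²₁-complete set. One sentence is valid exactly when the continuum hypothesis fails. Japaridze asked whether validity is recursively enumerable at least in the language of linear logic. It is not: it is Π¹₁-hard, whether the exponentials are read as branching or as parallel recurrences.

## 1. Introduction

Computability logic (CoL) [1] reads formulas as games between a machine and its environment. It was defined semantically, and axiomatizing its valid formulas has been a stated goal from the start [2]. Japaridze [4, §1] singled out the language of linear logic. Without exponentials its set of valid formulas is decidable, but "so far it is not even known whether that set in the full language is recursively enumerable."

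**Previous results.** Complete calculi are known for several fragments:

- the recurrence-free first-order fragment [3], with a recent cirquent calculus for its propositional part [9];
- the propositional intuitionistic fragment [5];
- the propositional fragment with ¬, ∧, ∨ and branching recurrences, axiomatized by **CL15** [6, 7].

Xu and Liu [10] proved that CL15 is also sound for parallel recurrences. Das and Straßburger [11] ruled out a particular format of proof system for the ¬, ∧, ∨ fragment, which is decidable. To my knowledge, the best lower bound for CoL was the Σ⁰₁-hardness inherited from classical logic, and no fragment was known to fail to be recursively enumerable.

**New results.** Write !, ? for branching recurrence and corecurrence, and !ₚ, ?ₚ for their parallel versions. We consider three languages.

- $\mathcal L$ has elementary and general letters, ¬, ∧, ∨, the choice connectives and quantifiers ⊓, ⊔, the blind quantifiers ∀, ∃, and !, ?.
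- $\mathcal L_{\rm lin}$ omits the elementary letters and blind quantifiers. It is the language of first-order linear logic.
- $\mathcal L_{\rm lin}^p$ is $\mathcal L_{\rm lin}$ with !ₚ, ?ₚ in place of !, ?.

A set of numbers is Π²₁ if it is defined by a universal quantifier over sets of reals followed by a formula of second-order arithmetic. All reductions below are computable many-one reductions.

**Theorem 1.** Validity in $\mathcal L$ is Π²₁-complete. There is a sentence for which ZFC proves that it is valid if and only if $2^{\aleph_0}>\aleph_1$.

**Theorem 2.** Validity in $\mathcal L_{\rm lin}$ is Π¹₁-hard. Validity in $\mathcal L_{\rm lin}^p$ is Π¹₁-complete, already for propositional formulas built with ¬, ∧, ∨, !ₚ, ?ₚ.

So none of these languages, and no extension of them, has a sound and complete effective proof system. By Tarski's theorem, validity in $\mathcal L$ is not even definable in second-order arithmetic.

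As by-products we answer two questions about small fragments from [6, §6]. The last clause of Theorem 2 answers one. The following answers the other, and rules out the decidability tentatively proposed in [12].

**Theorem 3.** CL15 is undecidable.

We do not determine whether the quantifier-free part of $\mathcal L_{\rm lin}$ has a recursively enumerable set of validities.

**Method.** The key idea of [6] is sharing. Overgroups let subformulas share coordinates in Cantor space, and *fusion* of bitstrings lets one thread act as a tuple of threads. Undergroups let several disjunctions share one occurrence of a formula. In [6] these devices prove soundness, and here they give lower bounds. For Theorem 1, fusion lets a machine compare every pair of values of an arbitrary function on the reals. For Theorem 2, we build a formula that forces the machine to set up a prescribed pattern of shared occurrences. We also use the enumeration games and the fresh-move counterstrategy of [7].

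## 2. Preliminaries

We follow [6, §2], and [4] for the operators not defined there.

### Games and validity

A *run* is a finite or infinite sequence of moves, each labelled by a player, ⊤ or ⊥. A *game* specifies the legal runs and their winners. Legality is determined by finite prefixes, and the first player to move illegally loses.

For a player ℘, a run Δ is a *℘-delay* of Γ if each player makes the same sequence of moves in both, and each ℘-move that follows a given opposing move in Γ still does so in Δ. Delay is transitive, and ⊥-delay is the converse of ⊤-delay. A run is *℘-legal* if ℘ does not make its first illegal move. A game is *static* if, for both ℘, ℘-delays preserve being ℘-legal and being won by ℘.

The operations are as follows.

- ¬G exchanges the players, and G → H means ¬G ∨ H.
- G ∧ H is played in parallel, and ⊤ must win both components. Also !ₚG = G ∧ G ∧ ⋯.
- !G has one copy of G, called a *thread*, for each $s\in2^{\mathbb N}$. The move $w.\alpha$ makes α in all threads extending the finite string $w$. Player ⊤ must win every thread. This is equivalent to the original definition [8].
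- In G ⊓ H and ⊓x G(x), player ⊥ chooses a component, which is then played. If ⊥ never chooses, ⊤ wins.
- ∀x G(x) is defined when all G(n), n ∈ ℕ, have the same legal runs. Player ⊤ wins a run if it wins that run in every G(n).

The operators ∨, ?ₚ, ?, ⊔, ∃ are the De Morgan duals.

An *interpretation* assigns a static game to each letter and tuple of numerical arguments, in such a way that the blind quantifiers are defined. Elementary letters receive games without legal moves, that is, truth values. A sentence is *valid* if one interactive Turing machine, playing ⊤, wins it under every interpretation. The environment is unrestricted and may make finitely many moves at each step.

This is *uniform* validity. The nonuniform notion of [6] lets the machine depend on the interpretation, and lets letters depend on extra variables whose values the machine can read. The two notions agree on sentences, by the diagonalization used in [7]: if $F$ is not uniformly valid, interpret the letters at $v=e$ so as to defeat machine $e$ on that input. If extra variables are forbidden, add the argument $v$ to every letter and prefix ⊓v. The same argument then transfers our first-order lower bounds to that convention.

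An *enumeration game* [7] allows either player to play any numeral at any time, and has no other legal moves. Its winner depends only on the two sets of numerals played. Such games are static.

### Units and copycat

All our sentences have the form ¬T. We regard T as being in negation normal form. Inside T, the environment makes the ⊔-choices and the machine makes the ⊓-choices.

Fix a legal play. A *unit* is an occurrence of a subformula of T, together with a thread or copy for each recurrence above it, which has been reached through the choices above it. Call a unit *true*, at given values of the blind variables, if the environment wins it.

Truth is compositional. The operators ∧, !, !ₚ, ∀ act as conjunctions and their duals as disjunctions. A choice has the value of the chosen component. An unmade ⊓ is true and an unmade ⊔ is false. **The machine wins exactly when T is false.**

The machine *connects* a unit A and a unit ¬A by copying, in order, the environment's moves in each to the other.

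**Lemma 4 (copycat).** Connected units are not both true at the same arguments. Copying never produces the first illegal move of the play.

*Proof.* Let Γ and Δ be the runs in the positive and negative unit, both labelled as runs of A. The environment plays ⊤ in Γ and ⊥ in Δ, so Δ is a ⊤-delay of Γ. If the positive unit is true, ⊤ wins Γ and hence Δ. The negative unit is then false.

Suppose a copied move were the first illegal move. Let the environment stop there and the machine finish copying. Then Γ is ⊤-legal and Δ is ⊥-legal. As A is static, both runs are legal, a contradiction. ∎

One move acts on a *box* of threads, meaning a product of basic clopen sets. Let $s\oplus s'$ be the fusion, or interleaving, of $s$ and $s'$. Suppose two families of units are paired by a homeomorphism built from prefixing, permuting and fusing bitstrings. In either direction, the image of a box is a computable finite disjoint union of boxes. So the machine can connect all the pairs at once. This is the technique of [6, §10].

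## 3. The lower bound for the full language

For $z\in\mathbb N^{\mathbb N}$, let $\mathrm{ev}(z)=\{u:z(u)\text{ is even}\}$.

**Lemma 5.** From a Σ²₁ sentence Θ one can compute an arithmetical formula $\theta(z,z')$ such that Θ is equivalent to the following statement.

> (∗) There is $\mathcal K\subseteq\mathbb N^{\mathbb N}$ such that $\mathrm{ev}[\mathcal K]=\mathcal P(\mathbb N)$ and $\theta(z,z')$ holds for all $z,z'\in\mathcal K$.

*Proof.* Put the second-order part of Θ in prenex form, code numbers by sets, and Skolemize. By pairing and tagging arguments, merge the Skolem functions and the characteristic function of the quantified set of reals into one function $H:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$. Merge the universal variables into one. Then Θ becomes
$$\exists H\,\forall X\ \delta(X,Y_1,\dots,Y_r),\qquad Y_j=H\big(a_j(X,Y_1,\dots,Y_{j-1})\big),$$
with δ and the maps $a_j$ arithmetical.

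Let $z$ code the set $X=\mathrm{ev}(z)$ and, through the binary digits of $\lfloor z(u)/2\rfloor$, sets $Y_1(z),\dots,Y_r(z)$. Write $\delta(z)$ and $a_j(z)$ for the resulting values. As in Ackermann's elimination of function symbols, put
$$\theta(z,z')=\delta(z)\wedge\bigwedge_{j,k}\big(a_j(z)=a_k(z')\to Y_j(z)=Y_k(z')\big).$$

Given $H$, the codes of the tuples $(X,Y_1,\dots,Y_r)$ form a suitable $\mathcal K$. Given $\mathcal K$, the assignment $a_j(z)\mapsto Y_j(z)$ for $z\in\mathcal K$ is well defined, and any total extension is a suitable $H$. ∎

### The sentence

Take elementary letters ≈ and $E$, and letters for the graphs of zero, successor, addition and multiplication. Let Ax be the classical sentence, written with blind quantifiers, which says that:

- ≈ is a congruence for these letters;
- the quotient $M=\mathbb N/{\approx}$ is a model of Robinson arithmetic;
- $E$ holds exactly of the elements of the form $w+w$.

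Let $\theta^+(z,z')$ be θ together with the induction axiom for the set $\{u:E(z(u))\}$. Write it in negation normal form, with $z,z'$ occurring only in atoms $z(u)=v$ and $z'(u)=v$ whose arguments are variables.

Introduce binary relations $N,N'$. Replace $z(u)\ne v$ by $N(u,v)$, and replace $z(u)=v$ by $\forall w\,(w=v\vee N(u,w))$. Add the conjunct $\forall u\exists v\forall w\,(w=v\vee N(u,w))$. Do the same for $z'$ and $N'$. The result $\varphi(N,N')$ is positive in $N,N'$ and has the following property.

> (†) Let $z,z':M\to M$, and let $N,N'$ be disjoint from their respective graphs. Then $\varphi(N,N')$ holds if and only if $N,N'$ are the complements of these graphs and $\theta^+(z,z')$ holds.

Next we make all uses of $N$ share one occurrence, and likewise for $N'$. This is a standard abbreviation trick (compare [15]). Put φ in prenex form, with prefix $\mathbf Q\bar x$ and matrix
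$$\bigvee_i\Big(\delta_i\wedge\bigwedge_{(x,y)\in U_i}N(x,y)\wedge\bigwedge_{(x,y)\in U_i'}N'(x,y)\Big),$$
where the $\delta_i$ do not mention $N,N'$. Using the numerals $\bar i$, define
$$\beta=\bigvee_i(j=\bar i\wedge\delta_i),\qquad
\gamma=\bigvee_i\Big(j=\bar i\wedge\bigvee_{(x,y)\in U_i}(u=x\wedge v=y)\Big),$$
and define $\gamma'$ likewise. Distinct numerals denote distinct elements of $M$. So φ is equivalent in $M$ to
$$\mathbf Q\bar x\,\exists j\,\big(\beta\wedge\forall u\forall v(\gamma\to N(u,v))\wedge\forall u\forall v(\gamma'\to N'(u,v))\big).$$

Let ψ be this formula with ≈ for equality, and with both $N(u,v)$ and $N'(u,v)$ replaced by $\neg A(u,v)$. Here $A$ is a general letter. Define
$$\mathrm{Snd}=\ !\,\forall u\exists v\Big(\,?\,{\sqcup}a\big(a\approx u\wedge(E(v)\sqcap\neg E(v))\big)\ \wedge\ !A(u,v)\Big),$$
$$T_\Theta=\mathrm{Ax}\wedge\mathrm{Snd}\wedge\ !\psi .$$

**Proposition 6.** The sentence $\neg T_\Theta$ is valid if and only if Θ is false.

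*Proof.* **Suppose Θ is false.** An $A$-unit of Snd is indexed by an outer and an inner thread. The machine does three things.

1. When the environment chooses $a$ under the outer thread $s$ of Snd, the machine answers $E(v)$ if $s(a)=1$, and $\neg E(v)$ otherwise. Each environment move requires finitely many replies.
2. It connects the $A$-unit $(s,0s')$ to the first $\neg A$ in thread $s\oplus s'$ of $!\psi$.
3. It connects the $A$-unit $(s',1s)$ to the second $\neg A$ in that thread.

Each $A$-unit and each $\neg A$-unit is used exactly once.

Assume that $T_\Theta$ is true in some legal play under some interpretation. Then Ax holds, so $M$ is defined. For $X\subseteq M$, let $s_X$ be the characteristic sequence of $\{a:[a]\in X\}$. Thread $s_X$ of Snd is true. For each $m\in M$, pick a representative $u$ and a witness $v$ in this thread, and put $z_X(m)=[v]$. The first conjunct and step 1 give
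$$E(z_X(m))\iff m\in X.\tag{1}$$
By the second conjunct, all $A$-units under $s_X$ are true at $(u,v)$.

Now consider thread $s_X\oplus s_{X'}$ of $!\psi$. Let $N(m,m')$ mean that its first $\neg A$ is true at all pairs of representatives of $m,m'$. Define $N'$ from the second $\neg A$. By Lemma 4, these relations are disjoint from the graphs of $z_X$ and $z_{X'}$, respectively. The thread is true and $\beta,\gamma,\gamma'$ respect ≈, so $M\models\varphi(N,N')$. By (†), $M\models\theta^+(z_X,z_{X'})$.

By (1), $M$ therefore satisfies induction for *every* subset. Hence $M$ is the standard model. The functions $z_X$ then witness (∗), a contradiction. So the machine always wins.

**Suppose Θ is true,** with witness $\mathcal K$, and fix any machine. The environment makes the following moves, one at a time.

- For each $a$, under all outer threads of Snd, it chooses $a$ in the threads of ? that begin with $1^a0$.
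- For each finite bitstring $w$, it plays a numerical code of $w$ in all $A$-units whose outer thread extends $w$.

We will interpret $A$ by enumeration games, so legality is already determined. We may assume that the machine plays legally. Let $X_s$ be the set of $a$ for which the machine chose $E(v)$ in thread $1^a0^\omega$ of ? under the outer thread $s$. Pick $z_s\in\mathcal K$ with $\mathrm{ev}(z_s)=X_s$.

Interpret the elementary letters standardly. For a run ρ of an enumeration game, put $z_\rho=z_s$ if its ⊤-moves are exactly the codes of the prefixes of $s$. If there is no such $s$, let $z_\rho$ be a fixed member of $\mathcal K$. Let ⊤ win ρ in $A(u,v)$ exactly when $z_\rho(u)=v$.

Thread $s$ of Snd is true: given $u$, take $v=z_s(u)$ and thread $1^u0^\omega$ of ?. In each thread of $!\psi$, the two occurrences of $\neg A$ define the complements of the graphs of two members of $\mathcal K$. That thread is true by (†). So $T_\Theta$ is true and the machine loses. ∎

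This proves Π²₁-hardness. The continuum hypothesis is equivalent to the Σ²₁ sentence "there is a linear order of the reals in which every element has countably many predecessors." Applying Proposition 6 to it gives the second assertion of Theorem 1.

## 4. The lower bound for the language of linear logic

Without blind quantifiers, the abbreviation trick is unavailable. The machine may also connect copies of an atom however it likes. We construct a formula that forces the intended connections.

### 4.1 Tilings and wirings

A domino system is a finite set $D$ with relations Hor, Ver and a distinguished element $d_0$. A *tiling* is a map $\tau:\mathbb N^2\to D$ such that $(\tau(i,j),\tau(i+1,j))\in\mathrm{Hor}$ and $(\tau(i,j),\tau(i,j+1))\in\mathrm{Ver}$ for all $i,j$. It is *recurrent* if $\tau(0,j)=d_0$ for infinitely many $j$. The existence of a tiling is undecidable [13]. The existence of a recurrent tiling is Σ¹₁-complete [14].

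For $0\le\ell\le\infty$, let $[\ell]$ be the set of positive integers at most ℓ. Let $g$ range over the maps $n\mapsto 3n$, $n\mapsto 2n$ and $n\mapsto 2n+1$ on the positive integers. A *colour* is an element of $D\times\{0,1\}$. The relation $C_g$ holds between colours $(d,b)$ and $(d',b')$ when:

- for $3n$: $(d,d')\in\mathrm{Hor}$;
- for $2n$: $(d,d')\in\mathrm{Ver}$ and $b=b'$;
- for $2n+1$: $b'=0$.

A colouring $c$ of $[\ell]$ is *proper* if $(c(n),c(g(n)))\in C_g$ whenever $g(n)\le\ell$. It is *recurrent* if it takes the value $(d_0,1)$ infinitely often.

A proper colouring of $[\infty]$ has bit 1 only at powers of 2, and reading it at the positions $3^i2^j$ gives a tiling. Conversely, given a tiling τ, give the position $3^i2^jm$ with $\gcd(m,6)=1$ the tile $\tau(i,j)$, and use bit 1 exactly at powers of 2. So $[\infty]$ has a proper colouring exactly when a tiling exists, and a proper recurrent colouring exactly when a recurrent tiling exists.

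Take a letter $X_{g,\kappa}$ for each $g$ and each colour κ. These letters and their negations are the *ports*. A *word* of length ℓ assigns a set $\sigma_n$ of ports to each $n\in[\ell]$. A *wiring* $f$ of $[\ell]$ consists of a partial injection $f_X$ of $[\ell]$ into itself for each such letter $X$.

A word *respects* $f$ if there are no $X,n$ with $X\in\sigma_n$ and $\neg X\in\sigma_{f_X(n)}$. The wiring is *standard* if $f_{X_{g,\kappa}}(n)=g(n)$ whenever $g(n)\le\ell$.

We use two kinds of words.

**Colouring words.** The word $\sigma^c$ has $X_{g,\kappa}$ at $n$ exactly when $c(n)=\kappa$. It has $\neg X_{g,\kappa}$ at $m$ exactly when $m$ is in the range of $g$ and $(\kappa,c(m))\notin C_g$.

**Complaints.** A complaint concerns one letter $X=X_{g,\kappa}$. It has $\neg X$ exactly on a set $Y\subseteq[\ell]$, has $X$ exactly outside a set $Z\subseteq[\ell]$, and has no other ports. We require $|Z|\le|Y|$ and one of the following:

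- $Y=\{g(1)\}$ and $1\notin Z$;
- $Y=\{g(n),g(n+1)\}$ for some $n$, and $Z$ is not a pair of consecutive integers.

**Lemma 7.** A wiring is standard if and only if no complaint respects it. If $f$ is standard, then $\sigma^c$ respects $f$ if and only if $c$ is proper.

*Proof.* A complaint respects $f$ exactly when $f_X^{-1}[Y]\subseteq Z$. For standard $f$ this preimage is $\{1\}$ or $\{n,n+1\}$, so the inclusion fails.

Conversely, suppose no complaint respects $f$. Taking $Z=f_X^{-1}[Y]$ shows that $x_n=f_X^{-1}(g(n))$ is defined whenever $g(n)\le\ell$, that $x_1=1$, and that $|x_{n+1}-x_n|=1$. The $x_n$ are distinct and positive, so $x_n=n$.

For the second assertion, injectivity shows that $n$ is the only preimage of $g(n)$ in a standard wiring. So a conflict in $\sigma^c$ is exactly a violation of some $C_g$. ∎

Let $L$ consist of the infinite complaints and the words $\sigma^c$ with $c$ recurrent, whether proper or not. Lemma 7 gives:

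> **(W)** If there is no recurrent tiling, no word of $L$ respects the standard wiring of $[\infty]$. If there is one, every wiring of $[\infty]$ is respected by some word of $L$.

A Büchi automaton for $L$ is computable from the domino system. It needs only positions modulo 6, bounded counting, and the test that one colour recurs.

We modify this automaton by adding a credit bit to its states, initially 0. An *ordinary* transition follows the original automaton. It sets the bit to 1 on entering an accepting state, and otherwise preserves it. When the bit is 1, each original transition may instead be taken as a *free* transition, which resets the bit to 0.

Also add a non-initial source state with transitions to all states, and a sink state with transitions from all states, including loops at both. These transitions are ordinary and have arbitrary labels. Let $h_0$ be the initial state. The result has three properties.

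- **(A1)** Every state has an incoming and an outgoing transition.
- **(A2)** A path from $h_0$ with infinitely many free transitions reads a word of $L$.
- **(A3)** Given $\sigma\in L$ and countably many infinite sets of positions, some path from $h_0$ reads σ and has a free transition in each set.

For (A3), follow an accepting run and treat the sets in turn. Wait for a credit, then spend it at a later position in the current set.

### 4.2 The formula

We treat both recurrences together. For a letter $P$, define:

| Version | $\mathrm{Tick}(P)$ | $\mathrm{Miss}(P)$ |
|---|---|---|
| branching | ${\sqcap}y\ !P(y)$ | $?\,{\sqcup}y\,\neg P(y)$ |
| parallel | $P$ | $?_p\neg P$ |

Let $I$ consist of the ports and two further indices, st and tk. Each transition $t$ has a value $t(i)$ for every $i\in I$:

- for a port $p$, $t(p)$ is 1 if $p$ belongs to the label of $t$, and 0 otherwise;
- $t(\mathrm{st})$ is the target state of $t$;
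- $t(\mathrm{tk})$ is 1 if $t$ is ordinary, and 0 if it is free.

In a pair $(i,b)$, the index $b$ ranges over the values that occur as $t(i)$. Take new general letters $S,K,P,Q,V_h,R_{i,b},W_{t,i}$, where $h$ ranges over states. Define the *payloads*
$$O_{p,1}=K\vee p,\qquad O_{\mathrm{st},h}=V_h,\qquad O_{\mathrm{tk},1}=\mathrm{Tick}(Q).$$
The remaining payloads are omitted from the conjunctions below. Put
$$\begin{aligned}
\mathrm{Guard}&=S\wedge\bigwedge_i\bigvee_bR_{i,b},\\
\mathrm{Start}&=\mathrm{Guard}\wedge\Big(V_{h_0}\vee\big(K\wedge\bigvee_{h\ne h_0}V_h\big)\Big),\\
\mathrm{Step}&=\bigwedge_h\Big(V_h\to\bigvee_{t\text{ leaving }h}\ \bigwedge_iW_{t,i}\Big)\wedge\bigwedge_{i,b}\Big(\big(\bigvee_{t(i)=b}W_{t,i}\big)\to (R_{i,b}\wedge O_{i,b})\Big),\\
\mathrm{Cell}&=\mathrm{Guard}\to\big(S\wedge\mathrm{Step}\wedge\mathrm{Tick}(P)\wedge(K\vee\mathrm{Miss}(Q))\big),\\
T&=\mathrm{Start}\wedge\ !\mathrm{Cell}\wedge\big(!\neg K\vee\mathrm{Miss}(P)\big).
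\end{aligned}$$
In the parallel version, the two recurrences displayed in $T$ are !ₚ. That version is propositional and has no choice operators.

Each of the letters $S,R_{i,b},V_h,W_{t,i}$ occurs in Cell once negatively, as an *input*, and once positively, as an *output*. Their occurrences in Start are also outputs. Each port occurs once in Cell.

Informally, $S$ arranges cells in a chain and $V$ carries the state along it. The letters $W$ let all transitions share one occurrence of each port. The letters $R$ are receipts, without which the next cell does not start. The letter $K$ lets the environment ignore the ports and the initial state while it tests the connections.

**Proposition 8.** In either version, ¬T is valid if and only if there is no recurrent tiling.

The next two subsections prove this, and with it the lower bounds in Theorem 2.

### 4.3 The machine wins if there is no recurrent tiling

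We may replace the two recurrences displayed in $T$ by parallel ones. Indeed, $!G\to\ !_pG$ is valid [6, §6], affine logic is sound, and validity is closed under modus ponens [4]. Number the copies of Cell $1,2,\dots$, and call Start cell 0.

Given a Miss unit and a computable infinite list of Tick units for the same letter, the machine can ensure that they are not all true. We say that it *serves* the Miss with these Ticks.

In the parallel version, it connects them copy by copy. In the branching version, whenever the environment chooses $y$ in a box $w$ of Miss, the machine chooses $y$ in an unused Tick. It then connects thread $wx$ of Miss to thread $x$ of that Tick, for all $x$. (A move that is a choice in only some of its threads is first split into finitely many boxes.) In both versions, a true thread of Miss makes one of the Ticks false, by Lemma 4.

The machine dovetails the following tasks.

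1. Connect the $S,R,V$ inputs of cell $n$ to the corresponding outputs of cell $n-1$. Connect each $W$ input to the corresponding output of the same cell.
2. Connect $X_{g,\kappa}$ in cell $n$ to $\neg X_{g,\kappa}$ in cell $g(n)$.
3. Connect each $K$-unit to its own copy of $\neg K$.
4. Serve $\mathrm{Miss}(P)$ with all the units $\mathrm{Tick}(P)$.
5. Serve $\mathrm{Miss}(Q)$ of cell $k$ with the units $\mathrm{Tick}(Q)$ of the cells in $J_k=\{2^k(2j+1):j\ge0\}$.

Suppose $T$ is true. By induction, using task 1 and Lemma 4, there is a path $t_1t_2\cdots$ such that, in cell $n$, the consequent of Cell and all the formulas $R_{i,t_n(i)}\wedge O_{i,t_n(i)}$ are true. The path begins at $h_0$ unless the $K$ in Start is true.

All units $\mathrm{Tick}(P)$ are thus true, so $\mathrm{Miss}(P)$ is false. Hence all copies of $\neg K$ are true, and all $K$-units are false.

It follows that the path begins at $h_0$, and that the ports in the label of $t_n$ are true in cell $n$. By task 2, the word read by the path respects the standard wiring. It also follows that every $\mathrm{Miss}(Q)$ is true. By task 5, each of the disjoint sets $J_k$ contains a position with a free transition. By (A2) the word is in $L$, which contradicts (W).

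### 4.4 Every machine loses if there is a recurrent tiling

Fix a machine. All letters will be interpreted by enumeration games, and we may assume that the machine plays legally.

**The play.** We adapt the counterstrategy of [7]. At stage $y$, the environment first chooses $y$ in the threads beginning with $1^y0$ of every Miss. It then takes a depth greater than $y$ and than the length of every bitstring used so far. For each literal occurrence, and each box of that depth in which the literal has been reached, it plays a fresh numeral. In the parallel version, it simply plays a fresh numeral in each literal unit whose copy numbers are at most $y$.

Distinct literal units thus receive different sets of numerals from the environment.

The *content* of a literal unit consists of its atom, with arguments, and the sets of ⊤-moves and ⊥-moves in its run, labelled as a run of that atom. Two distinct units are *partners* if they have the same content. Units of the same sign have different contents. So partners have opposite signs, and each unit has at most one partner.

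Let $U$ be a set of literal units containing no two partners. Declare a run of an atom won by ⊤ exactly when its content is that of a positive member of $U$. This interpretation makes every member of $U$ true. Since $T$ is monotone in its literal units, it suffices to *assert* a set of literal units, with no two partners, whose truth makes $T$ true.

Asserting a Tick means asserting all its literal units. This makes it true, including when its choice was never made.

Each Miss has infinitely many *slots*: its copies in the parallel version, and the literal units in its threads $1^y0^\omega$ in the branching version. Asserting one slot makes the Miss true. A Tick contains the partner of at most one slot of a given Miss. In the branching version this is because a Tick has at most one value of $y$.

**The chain.** Call Start cell 0. Let cell $n+1$ be the unit of Cell whose $S$ input is the partner of the $S$ output of cell $n$, if there is one. Partners are unique and Start has no input, so these cells are distinct. They form a finite or infinite *chain*.

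An $R$, $V$ or $W$ input of a chain cell is *faulty* if it is not the partner of the output prescribed by task 1 of §4.3.

**Propagation.** A *selection* specifies a state $h$ and values $b_i$ for Start. It also specifies, for each chain cell and each state, a transition leaving that state. Given a selection, generate the least set of asserted outputs closed under the following rules. An input is *live* once its partner has been asserted.

1. In Start, assert $S$, $V_h$ and all $R_{i,b_i}$.
2. A chain cell becomes *active* when its $S$ input is live and, for every $i$, some input $R_{i,b}$ is live. Assert its $S$ output.
3. In an active cell, if the input $V_h$ is live, assert all outputs $W_{t,i}$ for the transition $t$ selected for $h$. If the input $W_{t,i}$ is live, assert the output $R_{i,t(i)}$, and also the output $V_{t(\mathrm{st})}$ when $i=\mathrm{st}$.

Afterwards, assert every input that is not live, on or off the chain.

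No two partners are asserted. Cells become active in chain order. Every inactive cell, including every cell off the chain, is true because its negated guard is true. To make Start and the active cells true, it remains only to supply the required $K$-units, ports, Ticks and Misses.

**Lemma 9.** Suppose that cell $n$ is the first cell with a faulty input. Then, for some selection, no cell after $n$ becomes active.

*Proof.* Choose a faulty input of cell $n$, preferring $R$ to $V$ and $V$ to $W$. By (A1) there is a path $t_0,\dots,t_n$, starting at any state, such that:

- $t_{n-1}(i)=b$, if the chosen input is $R_{i,b}$;
- $t_{n-1}(\mathrm{st})=h$, if it is $V_h$;
- $t_n=t$, if it is $W_{t,i}$.

In Start, select the state $t_0(\mathrm{st})$ and the values $t_0(i)$. In cell $m$, for $1\le m\le n$, select $t_m$ for its source state. The rest of the selection is arbitrary.

Cells $1,\dots,n-1$ have no faulty inputs. So each such cell $m$ asserts exactly the outputs $S$, $V_{t_m(\mathrm{st})}$, and $W_{t_m,j}$, $R_{j,t_m(j)}$ for $j\in I$. Every asserted output of cells $0,\dots,n-1$ has its partner among these cells, except for the $S,R,V$ outputs of cell $n-1$. Call those *pending*.

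Suppose the chosen input is $R_{i,b}$. The only pending $R$ output with index $i$ is $R_{i,b}$, and it has no partner in cell $n$. So cell $n$ never becomes active.

Otherwise no $R$ input of cell $n$ is faulty, and all pending $R$ outputs have their partners in cell $n$. To become active, cell $n+1$ therefore needs an asserted $R$ output of cell $n$ for every index in $I$. Consider the propagation before any cell after $n$ is active.

If the chosen input is $V_h$, the pending $V_h$ has no partner in cell $n$. No $W$ output is pending. So rule 3 has no first application in cell $n$, and that cell asserts no $R$ output.

If the chosen input is $W_{t,i}$, no $V$ input of cell $n$ is faulty. The only $W$ outputs asserted in cell $n$ are then the $W_{t,j}$ for $j\in I$. Its output $W_{t,i}$ has no partner in cell $n$, and the asserted $W$ outputs of earlier cells have their partners in those cells. So no $W$ input with index $i$ is live in cell $n$, and it asserts no $R$ output with index $i$.

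In both cases cell $n+1$ never becomes active. ∎

**Case 1: the chain is finite or has a faulty input.** Choose a selection with finitely many active cells, using Lemma 9 if necessary. Assert all $K$-units and all Ticks in active cells. This makes Start and all cells true.

Only finitely many Ticks are asserted, so some slot of $\mathrm{Miss}(P)$ has no asserted partner. Assert that slot. Then $T$ is true.

**Case 2: the chain is infinite and has no faulty input.** Define a wiring by putting $f_X(n)=m$ when $X$ in cell $n$ and $\neg X$ in cell $m$ are partners. By (W), some $\sigma\in L$ respects $f$.

Consider $\mathrm{Miss}(Q)$ in chain cell $k$. Either one of its slots has no partner on the chain, or the partners of its slots lie in an infinite set $I_k$ of chain cells. By (A3), choose a path $t_1t_2\cdots$ from $h_0$ that reads σ and has a free transition in each such $I_k$.

Select $h_0$ and arbitrary values $b_i$ in Start, and select $t_n$ in cell $n$. As no input is faulty, propagation follows exactly this path. In addition, assert:

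- all units $\neg K$;
- in cell $n$, the ports in $\sigma_n$ and $\mathrm{Tick}(P)$;
- in cell $n$, $\mathrm{Tick}(Q)$ if $t_n$ is ordinary;
- in each $\mathrm{Miss}(Q)$ on the chain, a slot that has no partner on the chain or whose partner is in a cell with a free transition.

No two partners are asserted. For ports this holds because σ respects $f$, and for $Q$ by the choice of slots. No $K$-unit and no $\neg P$-unit is asserted. All three conjuncts of $T$ are true.

The machine loses in both cases. This proves Proposition 8. ∎

## 5. Upper bounds

**Validity in $\mathcal L$ is Π²₁.** An interpretation is a countable family of games, so it is coded by a set of reals. So is the table of legal runs and winners that it induces for all sentences with numerical parameters. The conditions on an interpretation, the recursion defining this table, and the statement that machine $e$ wins $F$ according to the table all quantify only over numbers and reals.

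Thus validity has the form $\exists e\,\forall\mathcal Y\,\chi(e,F,\mathcal Y)$ with χ second-order. By countable choice, this is equivalent to $\forall(\mathcal Y_e)_{e\in\mathbb N}\,\exists e\,\chi(e,F,\mathcal Y_e)$, which is Π²₁. This completes the proof of Theorem 1. ∎

**Validity in $\mathcal L_{\rm lin}^p$ is Π¹₁.** Call a game *countably generated* if it meets two conditions:

- delays preserve legality, as in the definition of a static game;
- its legal ⊤-won runs are exactly the legal ⊤-delays of the members of some countable set of runs.

Such a game is static. For two legal runs, the condition on winners follows because delay is transitive and ⊥-delay is the converse of ⊤-delay. When one of the runs is illegal, it follows from the condition on legality.

Such a game is coded by a real that lists its legal positions and its generating runs. Being a code is arithmetical, because any violation of the legality condition is witnessed by finite runs: keep only the moves that occur in a long enough prefix of the undelayed run.

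A play of a sentence of $\mathcal L_{\rm lin}^p$ has only countably many literal units. Suppose a machine loses the play. For each atom, keep the legal runs, and generate the ⊤-won runs from the legal ⊤-won runs that actually occurred. The original games were static, so the outcome of the play is unchanged.

Hence $F$ is valid exactly when there is a machine for which no real codes a countably generated interpretation, a computation, and a table of legality and truth values showing that the machine loses. The condition on the real is arithmetical, and Π¹₁ is closed under number quantifiers. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

CL15 proves exactly the valid propositional formulas built with ¬, ∧, ∨, !, ? ([6, Theorem 6.1] and [7]). We use a finite version of §4.

Take a finite automaton accepting the finite complaints and all finite colouring words. Add non-final source and sink states to obtain (A1). Build Guard, Start and Step as before, without the index tk, and put
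$$\begin{aligned}
\mathrm{Cell}&=\mathrm{Guard}\to (S\wedge\mathrm{Step}),\\
\mathrm{End}&=\mathrm{Guard}\to\Big(!\neg K\wedge\bigwedge_{h\text{ not final}}\neg V_h\Big),\\
T'&=\mathrm{Start}\wedge\ !\mathrm{Cell}\wedge\mathrm{End}.
\end{aligned}$$
We show that $\neg T'$ is valid exactly when there is no tiling.

**Suppose there is no tiling.** By König's lemma, some finite $[\ell]$ has no proper colouring. By Lemma 7, no accepted word of length ℓ respects a standard wiring. The machine performs tasks 1–3 of §4.3 on ℓ cells, and connects the inputs of End to the outputs of cell ℓ.

If $T'$ were true, we would obtain a path of length ℓ as before, and the consequent of End would be true. The path would then start at $h_0$, end in a final state, and read a word respecting a standard wiring. This is impossible.

**Suppose there is a tiling.** By Lemma 7, every wiring of every finite $[\ell]$ is respected by an accepted word. Define the play, the chain and propagation as in §4.4, counting the negative $S,R,V$ occurrences of End as inputs.

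If the $S$ input of End has no partner on the chain, take any selection and assert all $K$-units. End is true through its negated guard, so $T'$ is true.

Otherwise the chain has a last cell ℓ, followed by End. If one of cells $1,\dots,\ell$ has a faulty input, apply the proof of Lemma 9 with End as cell $\ell+1$. End is never active, and asserting all $K$-units again makes $T'$ true.

If there is no faulty input, select an accepting path whose word respects the wiring of the chain. Assert its ports and all units $\neg K$. The only asserted $V$ output without a partner in the chain belongs to a final state. So none of the $V$ inputs of End is live, and all of them are asserted. Again $T'$ is true.

Thus CL15 proves $\neg T'$ exactly when there is no tiling. By [13], CL15 is undecidable. ∎

## References

1. G. Japaridze, Introduction to computability logic, *Ann. Pure Appl. Logic* 123 (2003), 1–99.
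2. G. Japaridze, Propositional computability logic I, *ACM Trans. Comput. Log.* 7 (2006); arXiv:cs/0404023.
3. G. Japaridze, From truth to computability II, arXiv:cs/0501031.
4. G. Japaridze, In the beginning was game semantics, in *Games: Unifying Logic, Language, and Philosophy*, Springer, 2009; arXiv:cs/0507045.
5. G. Japaridze, The intuitionistic fragment of computability logic at the propositional level, arXiv:cs/0602011.
6. G. Japaridze, The taming of recurrences in computability logic through cirquent calculus, Part I, arXiv:1105.3853.
7. G. Japaridze, The taming of recurrences in computability logic through cirquent calculus, Part II, arXiv:1106.3705.
8. G. Japaridze, A new face of the branching recurrence of computability logic, arXiv:1102.1054.
9. G. Japaridze, A propositional cirquent calculus for computability logic, arXiv:2406.05879.
10. W. Xu and S. Liu, The parallel versus branching recurrences in computability logic, arXiv:1107.2284.
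11. A. Das and L. Straßburger, On linear rewriting systems for Boolean logic and some applications to proof theory, *Log. Methods Comput. Sci.* 12(4) (2016).
12. S. Spadoni, *The Fertile Steppe: Computability Logic and the decidability of one of its fragments*, thesis, arXiv:2503.05826.
13. R. Berger, The undecidability of the domino problem, *Mem. Amer. Math. Soc.* 66 (1966).
14. D. Harel, Recurring dominoes: making the highly undecidable highly understandable, *Ann. Discrete Math.* 24 (1985).
15. J. Ferrante and C. Rackoff, *The Computational Complexity of Logical Theories*, Lecture Notes in Math. 718, Springer, 1979.
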